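\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\renewcommand{\H}{\mathbb H}
\newcommand{\pa}{\partial}
\newcommand{\be}{\beta}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf 1}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{cor}[theorem]{\indent\sc Corollary}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\indent\sc Definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\newtheorem{example}[theorem]{\indent\sc Example}
\numberwithin{equation}{section}

\title[Convergence of Davis's iteration]
{Convergence of Davis's iteration for the Schwarz--Christoffel parameter problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

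\begin{document}

\begin{abstract}
We study Davis's iteration, which computes the prevertices of the
Schwarz--Christoffel map from the upper half plane onto a polygon.
We prove that it converges for every convex polygon, from every initial
value and for every choice of the vertex corresponding to infinity,
and we estimate its rate.
We show that the solution is unstable under the iteration whenever a reflex
vertex corresponds to infinity, however strongly the iteration is damped.
Consequently, a bounded polygon is convex if and only if
Davis's iteration is stable for all choices of this vertex.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:Intro}
A conformal map from the upper half plane $\H$ onto a polygon is given by
the Schwarz--Christoffel integral of
$$(t-x_0)^{-\be_0}(t-x_1)^{-\be_1}\cdots(t-x_{m+1})^{-\be_{m+1}},$$
where the $\pi\be_i$ are exterior angles, and
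$x_0<\dots<x_{m+1}$ and $\infty$ are the preimages of the vertices.
The exponents can be read off from the polygon, but the prevertices $x_i$ cannot.
They are determined by the condition that the side lengths
$$L_j=\int_{x_{j-1}}^{x_j}\prod_{i=0}^{m+1}|t-x_i|^{-\be_i}\,dt
\quad(1\le j\le m+1)$$
be proportional to the prescribed lengths $\ell_j$.
This is the parameter problem. Since the $L_j$ are Euler integrals of
Lauricella type, it is the inversion problem for a hypergeometric period map.
For its history and its numerical treatment, see \cite{DT} and \cite{T}.

In 1979, Davis \cite{Da} proposed to solve it by correcting
each gap $d_j=x_j-x_{j-1}$ according to the error of the corresponding side:
\begin{equation}
\label{eq:Davis-intro}
d_j\longmapsto d_j\,\frac{\ell_j}{L_j}\quad(1\le j\le m+1).
\end{equation}
This iteration needs neither derivatives nor linear algebra, and Banjai and
Trefethen \cite{BT} used its analogue on the disk for polygons with
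thousands of sides. On the other hand, Howell \cite{Ho} found that
it can fail to converge even locally.
Other algorithms are given in \cite{DV} and \cite{B}, and that of \cite{B}
has a proved complexity bound. For (\ref{eq:Davis-intro}) itself there
remains the problem of finding the polygons for which it works.
To our knowledge, its convergence has not been proved for convex polygons,
even from initial values close to the solution.

In this paper, we solve the problem for convex polygons.
We prove in Theorem \ref{th:global} that (\ref{eq:Davis-intro}) converges
to the true prevertices for every convex polygon, bounded or not,
and for every initial value.
There is no condition on the number of sides, the angles or the elongation.

We use the variables $y_j=\log(d_{j+1}/d_j)$, of the kind introduced in \cite{T}
to remove the ordering constraints.
We show that the iteration preserves the componentwise order of these variables
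when $\be_0,\dots,\be_{m+1}$ are non-negative.
An infinitesimal M\"obius transformation gives a positive vector which
is decreased by its Jacobian matrix, and we obtain a comparison theorem for the
period map. The passage from such sign conditions to a comparison theorem is
due to Gale and Nikaido \cite{GN}; for monotone iterations in general,
see \cite[Chapter 13]{OR}.
It remains to bound the orbits. We do this by induction on the number of sides:
an orbit is dominated by an orbit for the polygon with one vertex removed,
and convexity prevents the remaining variable from escaping to infinity.

The convergence is linear. We estimate its rate $\rho$ from both sides in
Theorem \ref{th:rate}. The lower bound for $1-\rho$ does not involve the
number of sides explicitly, and the gaps, which can be exponentially small,
enter it only through their logarithms.

Finally, we evaluate the Jacobian determinant of the period map for arbitrary
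angles by a formula of Dixon \cite{Di}. Its sign is that of $\Gamma(\be_\infty)$,
where $\pi\be_\infty$ is the exterior angle at the image of $\infty$.
It follows that the solution is unstable for every non-convex polygon
if a reflex vertex corresponds to $\infty$ (Theorem \ref{th:unstable}).
Hence the convex polygons are exactly the bounded polygons for which
the method is stable for every choice of this vertex (Corollary \ref{cor:char}).

Our results concern the half plane with a vertex at $\infty$.
We do not treat the analogue on the disk. For non-convex bounded polygons with a
convex vertex at $\infty$, we leave the question of convergence open.

\section{The parameter problem and Davis's iteration}
\label{sec:setting}
In this section, we fix notation and recall the Schwarz--Christoffel formula
from \cite[Chapter 2]{DT}.
By a polygon $\Pi$ we mean the interior of a simple closed polygonal line,
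or a domain bounded by a simple polygonal line with two infinite ends.
Let $w_0,\dots,w_{m+1},w_\infty$ be its vertices in the positive order,
where $w_\infty=\infty$ in the unbounded case.
Let $\pi(1-\be_i)$ be the interior angle at $w_i$, so that $-1<\be_i<1$.
We set
$$B_j=\sum_{i=0}^{j-1}\be_i\quad(0\le j\le m+2),\qquad
\be_\infty=2-B_{m+2}.$$
If $\Pi$ is bounded, then $\pi(1-\be_\infty)$ is the interior angle
at $w_\infty$. We allow $\be_i=0$ for $0\le i\le m+1$, but we
require $\be_\infty\ne0$. Thus a convex polygon satisfies
\begin{equation}
\label{eq:convex-angles}
0\le\be_i<1\quad(0\le i\le m+1),\qquad \be_\infty>0.
\end{equation}
We denote the sides by $S_0,\dots,S_{m+2}$: the side $S_j$ goes from $w_{j-1}$
to $w_j$, where $w_{-1}=w_{m+2}=w_\infty$. Let $\ell_j$ be the length of $S_j$.
After a rotation, $S_j$ has the direction $e^{\pi\sqrt{-1}B_j}$.

For real numbers $x_0<\dots<x_{m+1}$ and $1\le j\le m+1$, we set
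$$u(t)=\prod_{i=0}^{m+1}|t-x_i|^{-\be_i},\qquad d_j=x_j-x_{j-1},\qquad
L_j=\int_{x_{j-1}}^{x_j}u(t)\,dt.$$
The Schwarz--Christoffel integral is a holomorphic function $f$ on $\H$
whose derivative is the constant multiple of $\prod_i(t-x_i)^{-\be_i}$
equal to $u(t)$ for $t<x_0$. Then
\begin{equation}
\label{eq:fprime}
f'(t)=e^{\pi\sqrt{-1}B_j}u(t)\quad(x_{j-1}<t<x_j,\ 0\le j\le m+2),
\end{equation}
where $x_{-1}=-\infty$ and $x_{m+2}=+\infty$.

The configurations $(x_0,\dots,x_{m+1})$, modulo translations and
positive dilations, are parametrized by
$$y=(y_1,\dots,y_m)\in\R^m,\qquad y_j=\log\frac{d_{j+1}}{d_j}.$$
We define a map $F=(F_1,\dots,F_m):\R^m\to\R^m$ and a vector $c\in\R^m$ by
$$F_j(y)=\log\frac{L_{j+1}}{L_j},\qquad c_j=\log\frac{\ell_{j+1}}{\ell_j}.$$
By the substitution $t=x_{j-1}+\sigma d_j$, we have
\begin{equation}
\label{eq:sigma}
L_j=d_j\int_0^1u(x_{j-1}+\sigma d_j)\,d\sigma.
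\end{equation}
The integrand is the product of $\sigma^{-\be_{j-1}}(1-\sigma)^{-\be_j}$ and
a function which is analytic in $\sigma\in[0,1]$, in the gaps and in the exponents.
Hence we may differentiate (\ref{eq:sigma}) under the integral sign, and
$F$ is real analytic.

By the Schwarz--Christoffel theorem, the prevertices of a conformal map
$\H\to\Pi$ sending $\infty$ to $w_\infty$ give a solution $y^*$ of $F(y)=c$.
If $\Pi$ is bounded, then it is the only solution. In fact, for any solution,
$f$ followed by a similarity maps $[x_{j-1},x_j]$ onto $S_j$ $(1\le j\le m+1)$.
It maps the two unbounded intervals into the lines of $S_0$ and $S_{m+2}$,
which meet only at $w_\infty$. Thus it maps $\R\cup\{\infty\}$ homeomorphically
onto $\pa\Pi$, and it is conformal onto $\Pi$ by the argument principle.

\begin{definition}[Davis's iteration]
For $\w>0$, Davis's iteration with relaxation parameter $\w$ is the
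substitution $d_j\mapsto d_j(\ell_j/L_j)^\w$ $(1\le j\le m+1)$.
In the variables $y$, it is the iteration of
\begin{equation}
\label{eq:G}
G(y)=y+\w\big(c-F(y)\big).
\end{equation}
\end{definition}

The case $\w=1$ is (\ref{eq:Davis-intro}). A common factor applied to the
$d_j$ or to the $L_j$ does not change $G$, so it is irrelevant how they are
normalized at each step.

For $y,y'\in\R^m$, we write $y\le y'$ if $y_j\le y'_j$ for all $j$.
We set $\one=(1,\dots,1)$, and we denote the unit matrix of size $m$ by $E_m$.

\section{The Jacobian matrix of the period map}
\label{sec:Jacobian}
We set
$$J=J(y)=\Big(\frac{\pa F_j}{\pa y_k}\Big)_{1\le j,k\le m},\qquad P=E_m-J.$$
The Jacobian matrix of $G$ is $(1-\w)E_m+\w P$.
For a bounded function $g$ on $[x_0,x_{m+1}]$, we set
$$\la g\ra_j=\frac1{L_j}\int_{x_{j-1}}^{x_j}g(t)u(t)\,dt\quad(1\le j\le m+1).$$
These are averages over consecutive intervals. Hence
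$\la g\ra_j\le\la g\ra_{j+1}$ if $g$ is non-decreasing.

\begin{proposition}
\label{prop:P}
For any real exponents $\be_i<1$, we have
$$P_{jk}=\sum_{i=0}^{m+1}\be_i\,p_{ijk}\quad\textrm{with}\quad
p_{ijk}\ge0,\qquad\sum_{j=1}^mp_{ijk}\le1.$$
\end{proposition}

\begin{proof}
We vary $y_k$ by fixing $x_0,\dots,x_k$ and multiplying
$d_{k+1},\dots,d_{m+1}$ by $e^\e$.
At $\e=0$, the point $t=x_{j-1}+\sigma d_j$ with fixed $\sigma$ moves with
the velocity $\xi_k(t)=\max(t-x_k,0)$.
Thus the derivative of $\log|t-x_i|$ is
$$q_{ik}(t)=\frac{\xi_k(t)-\xi_k(x_i)}{t-x_i}.$$
By (\ref{eq:sigma}), we have
$$\frac{d}{d\e}\log L_j=\frac{d}{d\e}\log d_j-\sum_{i=0}^{m+1}\be_i\la q_{ik}\ra_j.$$
Subtracting this from the same identity for $j+1$, we obtain the
expression of $P_{jk}$ with
$p_{ijk}=\la q_{ik}\ra_{j+1}-\la q_{ik}\ra_j$.
Since $\xi_k$ is convex with slopes $0$ and $1$, its difference quotient
$q_{ik}$ is non-decreasing and takes values in $[0,1]$.
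This gives both inequalities.
\end{proof}

\begin{cor}
\label{cor:monotone}
Let $0<\w\le1$.
\begin{enumerate}
\item If $\be_0,\dots,\be_{m+1}\ge0$, then $F_j$ is non-increasing in $y_k$ for
$k\ne j$, and $y\le y'$ implies $G(y)\le G(y')$.
\item If $b=\sum_{i=0}^{m+1}|\be_i|<1$, then $G$ is a contraction of ratio
at most $1-\w(1-b)$ for the norm $\sum_j|y_j|$.
\end{enumerate}
\end{cor}

\begin{proof}
In the case (1), the entries of $P$ and of $(1-\w)E_m+\w P$ are non-negative.
In the case (2), we have $\sum_j|P_{jk}|\le b$ for every $k$.
\end{proof}

\begin{remark}
By (2), the iteration converges for all unbounded polygons, convex or not,
whose boundary has total absolute turning less than $\pi$.
This never applies to a bounded polygon, for which $B_{m+2}>1$.
\end{remark}

We normalize $x_0=0$ and $x_{m+1}=1$, and define
column vectors $v=v(y)$ and $g=g(y)$ by
\begin{equation}
\label{eq:vg}
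v_j=x_{j+1}-x_{j-1},\qquad g_j=\la t\ra_{j+1}-\la t\ra_j\quad(1\le j\le m).
\end{equation}
Since $x_{j-1}<\la t\ra_j<x_j$, they satisfy $0<g_j<v_j$.

\begin{proposition}
\label{prop:Moebius}
For any real exponents $\be_i<1$, we have $Jv=\be_\infty\,g$.
\end{proposition}

\begin{proof}
We move the prevertices to $x_i(\e)=x_i/(1-\e x_i)$.
The derivative of $\log d_j$ at $\e=0$ is $x_{j-1}+x_j$, so that of $y$ is $v$.
By the change of variable $t\mapsto t/(1-\e t)$, the side lengths become
$$L_j(\e)=\prod_{i=0}^{m+1}(1-\e x_i)^{\be_i}
\int_{x_{j-1}}^{x_j}(1-\e t)^{-\be_\infty}u(t)\,dt.$$
Hence the derivative of $\log L_j$ is
$\be_\infty\la t\ra_j-\sum_i\be_ix_i$, and that of $F_j$ is $\be_\infty g_j$.
\end{proof}

\begin{theorem}[Comparison]
\label{th:comparison}
Suppose (\ref{eq:convex-angles}). Then $F_j$ is strictly increasing in $y_j$,
and
$$F(y)\le F(y')\quad\Longrightarrow\quad y\le y'.$$
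In particular, $F$ is injective.
\end{theorem}

\begin{proof}
The off-diagonal entries of $J$ are non-positive. By Proposition
\ref{prop:Moebius}, for any subset $I$ of $\{1,\dots,m\}$ and any $j\in I$ we have
\begin{equation}
\label{eq:subset}
\sum_{k\in I}J_{jk}v_k\ge(Jv)_j>0.
\end{equation}
The case $I=\{j\}$ gives $J_{jj}>0$.

Assume that $F(y)\le F(y')$ and that $I_0=\{j\mid y_j>y'_j\}$ is not empty.
Let $z$ be the componentwise minimum of $y$ and $y'$.
For $j\in I_0$ we have $z_j=y'_j$, so Corollary \ref{cor:monotone} (1) gives
\begin{equation}
\label{eq:Fz}
F_j(z)\ge F_j(y')\ge F_j(y)\quad(j\in I_0).
\end{equation}
We join $y$ to $z$ by a path $\eta(\tau)$ as follows. Its coordinate $\eta_k$
satisfies $d\eta_k/d\tau=-v_k(\eta)$ as long as $\eta_k>z_k$, and
it stays constant once it equals $z_k$.
This defines a piecewise smooth path with at most $m$ pieces.
It arrives at $z$ in finite time, since the $v_k$ have a positive
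lower bound on the compact set $\{\eta\mid z\le\eta\le y\}$.
Let $j\in I_0$ be an index whose coordinate is the last to stop.
By (\ref{eq:subset}), applied to the set $I$ of moving coordinates,
$F_j$ decreases strictly along the whole path.
Thus $F_j(z)<F_j(y)$, which contradicts (\ref{eq:Fz}).
\end{proof}

\section{Convex data and removal of a vertex}
\label{sec:removal}
In this section, we express convexity by inequalities which are preserved
when a vertex is removed, and we study the limit $y_m\to+\infty$.

\begin{definition}
We call $(\be_0,\dots,\be_{m+1};\ell_1,\dots,\ell_{m+1})$, where $\ell_j>0$,
a convex datum if it satisfies (\ref{eq:convex-angles}) and
\begin{align}
\label{eq:C1}
\sum_{j=a+1}^{b}\ell_j\sin\pi(B_j-B_a)&>0
\quad(0\le a<b\le m+1,\ B_b-B_a>1),\\
\label{eq:C2}
\sum_{j=a}^{b-1}\ell_j\sin\pi(B_b-B_j)&>0
\quad(1\le a<b\le m+2,\ B_b-B_a>1).
\end{align}
\end{definition}

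Note that $F$, $c$ and $G$ are defined for any such datum.

\begin{lemma}
\label{lem:data}
\begin{enumerate}
\item A convex polygon gives a convex datum.
\item If $(\be_0,\dots,\be_{m+1};\ell_1,\dots,\ell_{m+1})$ is a convex datum
with $m\ge1$, then so are its truncation
$(\be_0,\dots,\be_m;\ell_1,\dots,\ell_m)$ and its reversal
$(\be_{m+1},\dots,\be_0;\ell_{m+1},\dots,\ell_1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The sum in (\ref{eq:C1}) is the signed distance from the line of $S_a$ to
$w_b$, counted positive on the side of $\Pi$. It is non-negative by convexity.
If it vanished, then $S_a$ and $w_b$ would lie on one straight piece of $\pa\Pi$.
This is impossible: the boundary arc from $S_a$ to $w_b$ in the positive
direction turns by $\pi(B_b-B_a)>0$, and the arc in the opposite direction
passes through $w_\infty$, which is a corner or the point at infinity.
The sum in (\ref{eq:C2}) is the signed distance from the line of $S_b$ to
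$w_{a-1}$, and the same argument applies.

\smallskip\noindent
(2) The truncation replaces $\be_\infty$ by $\be_\infty+\be_{m+1}>0$,
and its inequalities are among those of the given datum.
The reversal keeps $\be_\infty$ and replaces $B_j$ by $B_{m+2}-B_{m+2-j}$.
It interchanges (\ref{eq:C1}) and (\ref{eq:C2}).
\end{proof}

We write $y=(\hat y,y_m)$ with $\hat y\in\R^{m-1}$. We denote by
$\hat u$, $\hat L_j$, $\hat F$, $\hat c$ and $\hat G$
the objects attached to the truncation; thus $\hat c=(c_1,\dots,c_{m-1})$.

\begin{proposition}
\label{prop:removal}
For a convex datum with $m\ge1$, the following hold.
\begin{enumerate}
\item We have $F_j(\hat y,y_m)\ge\hat F_j(\hat y)$ for $1\le j\le m-1$.
\item If $\hat F(\hat y)=\hat c$, then $F_m(\hat y,Y)>c_m$
for all sufficiently large $Y$.
\end{enumerate}
\end{proposition}

\begin{proof}
We fix $x_0,\dots,x_m$ representing $\hat y$, and let $x_{m+1}\to+\infty$.
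Then $y_m\to+\infty$. We have
$$d_{m+1}^{\,\be_{m+1}}u(t)=\hat u(t)
\Big(\frac{x_{m+1}-x_m}{x_{m+1}-t}\Big)^{\be_{m+1}}.$$
The last factor tends to $1$ uniformly on $[x_0,x_m]$, and it is at least $1$
on $(x_m,x_{m+1})$. Hence
\begin{equation}
\label{eq:limits}
\lim d_{m+1}^{\,\be_{m+1}}L_j=\hat L_j\quad(1\le j\le m),\qquad
\liminf d_{m+1}^{\,\be_{m+1}}L_{m+1}\ge\hat L_{m+1},
\end{equation}
where we set $\hat L_{m+1}=\int_{x_m}^\infty\hat u(t)\,dt\in(0,\infty]$.

\smallskip\noindent
(1) For $j\le m-1$, the function $F_j$ is non-increasing in $y_m$, and it tends to
$\hat F_j$ by (\ref{eq:limits}).

\smallskip\noindent
(2) There is $\kappa>0$ such that $\hat L_j=\kappa\ell_j$ for $1\le j\le m$.
By (\ref{eq:limits}), it suffices to show $\hat L_{m+1}>\kappa\ell_{m+1}$.
Note that $\hat u(t)\sim|t|^{-B_{m+1}}$ at infinity.
If $B_{m+1}\le1$, then $\hat L_{m+1}=\infty$.
Otherwise we have $1<B_{m+1}<2$. By Cauchy's theorem, the derivative of the
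truncated Schwarz--Christoffel integral has integral $0$ over $\R$.
We take the imaginary part by (\ref{eq:fprime}) and obtain
$$\kappa\sum_{j=1}^m\ell_j\sin\pi B_j+\hat L_{m+1}\sin\pi B_{m+1}=0.$$
Together with (\ref{eq:C1}) for $(a,b)=(0,m+1)$, this gives
$$(\kappa\ell_{m+1}-\hat L_{m+1})\sin\pi B_{m+1}>0.$$
Since $\sin\pi B_{m+1}<0$, we have the required inequality.
\end{proof}

\section{Global convergence for convex polygons}
\label{sec:global}

\begin{theorem}
\label{th:global}
Let $\Pi$ be a convex polygon, and let $0<\w\le1$.
If $\Pi$ is bounded, let $w_\infty$ be any of its corners.
Then, for every $y\in\R^m$, the iterates $G^k(y)$ converge as $k\to\infty$
to the configuration $y^*$ of prevertices of $\Pi$.
\end{theorem}

\begin{proof}
We prove by induction on $m$ that, for every convex datum, every orbit of $G$
converges to a solution of $F(y)=c$. The theorem then follows from
Lemma \ref{lem:data} (1) and the injectivity of $F$.
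There is nothing to prove for $m=0$.
Let $m\ge1$, and set $y^{(k)}=G^k(y)=(\hat y^{(k)},y^{(k)}_m)$.

We first bound $\hat y^{(k)}$ from above.
By Proposition \ref{prop:removal} (1), we have
$\hat y^{(k+1)}\le\hat G(\hat y^{(k)})$. Since $\hat G$ preserves the order,
it follows that
\begin{equation}
\label{eq:dominated}
\hat y^{(k)}\le\hat G^k(\hat y^{(0)}).
\end{equation}
By Lemma \ref{lem:data} (2) and the induction hypothesis, the right-hand side
converges to a point $\hat z$ with $\hat F(\hat z)=\hat c$.

Next we bound $y_m^{(k)}$ from above. By Proposition \ref{prop:removal} (2) and
continuity, there are $Y\in\R$ and $\e>0$ such that
$$F_m(\hat z+\e\one,Y)>c_m.$$
By (\ref{eq:dominated}), we have $\hat y^{(k)}\le\hat z+\e\one$ for all
large $k$. Take such a $k$. If $y_m^{(k)}\ge Y$, then $F_m(y^{(k)})>c_m$,
since $F_m$ is increasing in $y_m$ and non-increasing in the other variables.
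In this case $y_m^{(k+1)}<y_m^{(k)}$. If $y_m^{(k)}\le Y$, then
$$y_m^{(k+1)}=G_m(y^{(k)})\le G_m(\hat z+\e\one,Y)<Y.$$
In both cases $y_m^{(k+1)}\le\max(y_m^{(k)},Y)$.
Thus the whole orbit is bounded from above.

The reflection $t\mapsto-t$ conjugates $G$ to the iteration for the reversed
datum, by the map $(y_1,\dots,y_m)\mapsto(-y_m,\dots,-y_1)$.
The reversed datum is convex, so the preceding argument applies to it.
Hence the orbit is also bounded from below.

Let $y^+$ and $y^-$ be the componentwise upper and lower limits of the orbit.
They belong to $\R^m$. For every $\delta>0$ and all large $k$, we have
$y^{(k)}\le y^++\delta\one$, and therefore $y^{(k+1)}\le G(y^++\delta\one)$.
Letting $k\to\infty$ and then $\delta\to0$, we obtain $y^+\le G(y^+)$.
In the same way we obtain $y^-\ge G(y^-)$. By (\ref{eq:G}), these mean
$$F(y^+)\le c\le F(y^-).$$
Theorem \ref{th:comparison} gives $y^+\le y^-$.
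Hence the orbit converges, and its limit satisfies $F=c$.
\end{proof}

\begin{cor}
\label{cor:enclosure}
Under the assumptions of Theorem \ref{th:global}, if $F(y)\le c\le F(y')$,
then $G^k(y)$ increases to $y^*$ and $G^k(y')$ decreases to $y^*$
in the componentwise order.
\end{cor}

\begin{proof}
We have $y\le G(y)$ and $G(y')\le y'$. Apply $G$ repeatedly to these
inequalities.
\end{proof}

\section{The rate of convergence}
\label{sec:rate}
Let $\Pi$ be a convex polygon with $m\ge1$. In this section, all quantities
are evaluated at $y^*$, with $x_0=0$ and $x_{m+1}=1$.
Let $\rho$ be the spectral radius of $P$.

We use two facts on the hyperbolic metric of curvature $-1$ on $\C-\{0,1\}$.
By a theorem of Teichm\"uller, a $K$-quasiconformal map of the sphere
fixing $0,1,\infty$ moves each point of $\C-\{0,1\}$ by a distance at most
$\log K$; see \cite[Chapter III]{Ah}.
By \cite{He}, the density of the metric at $z$ is at least
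\begin{equation}
\label{eq:Hempel}
\frac1{|z|\,(5+\log(1/|z|))}\quad(0<|z|<1);
\end{equation}
the sharp constant in place of $5$ is $\Gamma(1/4)^4/(4\pi^2)=4.37\ldots$.

\begin{theorem}
\label{th:rate}
\begin{enumerate}
\item With $v$ and $g$ as in (\ref{eq:vg}), we have
$$0<\be_\infty\min_j\frac{g_j}{v_j}\le1-\rho\le
\be_\infty\max_j\frac{g_j}{v_j}<\be_\infty.$$
For $0<\w\le1$, the fixed point $y^*$ is asymptotically stable, and every
$y\in\R^m$ satisfies
$$\limsup_{k\to\infty}|G^k(y)-y^*|^{1/k}\le1-\w(1-\rho).$$
\item Suppose that $\Pi$ is bounded, with perimeter $p$ and inradius $r$.
Set $\ell_*=\min(\ell_0,\ell_{m+2})$ and $\chi=\log\big(1/(d_1d_{m+1})\big)$.
Then
$$1-\rho\ge\frac{r\,\ell_*\sin\pi\be_\infty}{p^2\,(10+\chi)}.$$
\end{enumerate}
\end{theorem}

\begin{remark}
The inequality $1-\rho<\be_\infty$ shows that a nearly flat corner is
a poor choice of $w_\infty$, whatever the rest of the polygon is.
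\end{remark}

\begin{proof}
(1) The matrix $P$ is non-negative, and $(Pv)_j/v_j=1-\be_\infty g_j/v_j$
by Proposition \ref{prop:Moebius}. Since $v$ is positive, $\rho$ lies between
the least and the greatest of these ratios. The matrix $(1-\w)E_m+\w P$ has
spectral radius $1-\w(1-\rho)<1$. This gives the stability, and it gives the rate
for orbits converging to $y^*$; see \cite[\S10.1]{OR}.
By Theorem \ref{th:global}, all orbits converge to $y^*$.

\smallskip\noindent
(2) By the Perron--Frobenius theorem, there is a vector $e\ge0$ with
$Pe=\rho e$ and $\sum_je_j=1$. We consider the prevertices given by $y^*+\e e$,
and denote derivatives at $\e=0$ by a dot. We have
\begin{equation}
\label{eq:one}
\frac{\dot d_{m+1}}{d_{m+1}}-\frac{\dot d_1}{d_1}=1.
\end{equation}
Since $Je=(1-\rho)e$, the numbers $\dot L_j/L_j$ are non-decreasing in $j$,
and the last exceeds the first by $1-\rho$.

The corresponding Schwarz--Christoffel maps, followed by similarities,
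give a smooth family of convex polygons $\Pi_\e$ with $\Pi_0=\Pi$.
We choose the similarities so that $w_0$ and the directions of the sides are fixed,
and
$$|\dot\ell_j|\le\frac{1-\rho}2\,\ell_j\quad(1\le j\le m+1).$$
We differentiate $\sum_{j=0}^{m+2}\ell_je^{\pi\sqrt{-1}B_j}=0$ and solve for
$\dot\ell_0$ and $\dot\ell_{m+2}$. Their absolute values are at most
$(1-\rho)p/(2\sin\pi\be_\infty)$. Thus all sides satisfy
$$\frac{|\dot\ell_j|}{\ell_j}\le\Lambda,\qquad
\Lambda=\frac{(1-\rho)\,p}{2\ell_*\sin\pi\be_\infty}.$$

Let $o$ be the center of a disk of radius $r$ in $\Pi$.
For small $\e$, let $h_\e:\Pi\to\Pi_\e$ be the map which fixes $o$, sends
vertices to the corresponding vertices, and is affine on the triangle spanned
by $o$ and each side. Set $Z=\dot h$.
On $\pa\Pi$, the function $Z$ vanishes at $w_0$ and is $\Lambda$-Lipschitz
with respect to arc length. Hence $|Z|\le\Lambda p/2$ there.
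Consider one of the triangles. Let $\tau$ and $\nu$ be a unit tangent and
a unit normal of its side in $\pa\Pi$, and let $w$ be an endpoint of this side.
We have $w-o=a\tau+b\nu$ with $|a|\le p/2$ and $|b|\ge r$.
From $|dZ(\tau)|\le\Lambda$ and $dZ(w-o)=Z(w)$, we obtain
$|dZ(\nu)|\le\Lambda p/r$, and
$$|\bar\pa Z|\le\frac{|dZ(\tau)|+|dZ(\nu)|}2\le\frac{\Lambda p}r.$$
Therefore $h_\e$ is $K_\e$-quasiconformal with
$\log K_\e\le2|\e|\Lambda p/r+O(\e^2)$.

We transport $h_\e$ to $\H$ by the Schwarz--Christoffel maps, and extend it to
the sphere by reflection. The resulting map fixes $0,1,\infty$, and it sends
$x_1=d_1$ and $x_m=1-d_{m+1}$ to the corresponding prevertices of $\Pi_\e$.
By Teichm\"uller's theorem, (\ref{eq:Hempel}) and the symmetry $z\mapsto1-z$,
we have
$$\frac{|\dot d_j|}{d_j}\le\frac{2\Lambda p}r\Big(5+\log\frac1{d_j}\Big)
\quad(j=1,\ m+1).$$
By (\ref{eq:one}), we obtain $1\le2\Lambda p(10+\chi)/r$,
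which is the assertion.
\end{proof}

\section{The Jacobian determinant and non-convex polygons}
\label{sec:det}
In this section, the exponents may have either sign.
We use the following formula of Dixon \cite{Di}, also known from \cite{An}.
For $s_0,\dots,s_{m+1}>0$ with sum $s$, we have
\begin{multline}
\label{eq:Dixon}
\det\Big(\int_{x_{j-1}}^{x_j}t^{k-1}\prod_{i=0}^{m+1}|t-x_i|^{s_i-1}dt
\Big)_{1\le j,k\le m+1}\\
=\frac{\prod_{i=0}^{m+1}\Gamma(s_i)}{\Gamma(s)}
\prod_{0\le i<k\le m+1}(x_k-x_i)^{s_i+s_k-1}.
\end{multline}
The identity (\ref{eq:Wronskian}) below is a form of the period determinant
in \cite{V}. We derive it from (\ref{eq:Dixon}), since we need its sign.

\begin{proposition}
\label{prop:det}
For any real exponents $\be_i<1$, we have
$$\det J=\frac{\prod_{i=0}^{m+1}\Gamma(1-\be_i)}{\Gamma(\be_\infty)}
\prod_{j=1}^{m+1}\frac{d_j}{L_j}
\prod_{0\le i<k\le m+1}(x_k-x_i)^{-\be_i-\be_k}.$$
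\end{proposition}

\begin{proof}
We set
$$W=\det\Big(\frac{\pa L_j}{\pa d_k}\Big)_{1\le j,k\le m+1}
=\det\Big(\frac{\pa L_j}{\pa x_k}\Big)_{1\le j,k\le m+1},$$
and we show that
\begin{equation}
\label{eq:Wronskian}
W=\frac{\prod_{i=0}^{m+1}\Gamma(1-\be_i)}{\Gamma(\be_\infty-1)}
\prod_{0\le i<k\le m+1}(x_k-x_i)^{-\be_i-\be_k}.
\end{equation}
Suppose first that all $s_i=-\be_i$ are positive. Their sum is $s=\be_\infty-2$.
We set $Q_k(t)=\prod_{i\ne k}(t-x_i)$ and $Q=s^{-1}\sum_{k=0}^{m+1}s_kQ_k$.
These polynomials are monic of degree $m+1$. Since $u$ vanishes at the $x_i$,
we have
$$\frac{\pa L_j}{\pa x_k}=-s_k\int_{x_{j-1}}^{x_j}\frac{u(t)\,dt}{t-x_k}
=(-1)^{m+1-j}s_k\int_{x_{j-1}}^{x_j}Q_k(t)\prod_{i=0}^{m+1}|t-x_i|^{s_i-1}dt.$$
The sum of these over $0\le k\le m+1$ vanishes by translation invariance.
Thus we may replace $Q_k$ by $Q_k-Q$, which has degree at most $m$.

The determinant of the coefficients of $Q_0,\dots,Q_{m+1}$ is
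$\pm\prod_{i<k}(x_k-x_i)$, as we see by evaluating them at the $x_i$.
Replacing $Q_0$ by $Q$ multiplies this determinant by $s_0/s$.
Hence the determinant of the coefficients of $Q_1-Q,\dots,Q_{m+1}-Q$
with respect to $1,t,\dots,t^m$ is $\pm(s_0/s)\prod_{i<k}(x_k-x_i)$.
Now (\ref{eq:Dixon}) gives (\ref{eq:Wronskian}) up to a sign depending only on $m$.
By (\ref{eq:sigma}), both sides are holomorphic in the exponents for
$\mathrm{Re}\,\be_i<1$, so this identity extends to all of them.
If every $\be_i$ is $0$, then $L_j=d_j$ and both sides of (\ref{eq:Wronskian})
equal $1$. This determines the sign.

The matrix $A=(\pa\log L_j/\pa\log d_k)$ has determinant $W\prod_j(d_j/L_j)$.
Each $L_j$ is homogeneous of degree $\be_\infty-1$ in the gaps, so
$A\one=(\be_\infty-1)\one$. The map induced by $A$ on $\R^{m+1}/\R\one$ is $J$.
Hence $\det A=(\be_\infty-1)\det J$, and the formula follows for
$\be_\infty\ne1$. It holds for $\be_\infty=1$ by continuity.
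\end{proof}

Recall that a fixed point is stable if, for every neighborhood $U$ of it,
all orbits starting sufficiently close to it stay in $U$.

\begin{theorem}
\label{th:unstable}
Let $\Pi$ be a bounded polygon whose interior angle at $w_\infty$ exceeds $\pi$.
Then $y^*$ is an unstable fixed point of $G$ for every $\w>0$.
Moreover, except for at most $m-1$ values of $\w$, the orbit of almost every
$y\in\R^m$ does not converge.
\end{theorem}

\begin{proof}
We have $m\ge1$ and $-1<\be_\infty<0$, so that $\Gamma(\be_\infty)<0$.
By Proposition \ref{prop:det}, we have $\det J(y^*)<0$.
Hence $J(y^*)$ has a real negative eigenvalue $-\lambda$, and the Jacobian matrix
$E_m-\w J(y^*)$ of $G$ has the eigenvalue $1+\w\lambda>1$.
A fixed point of a smooth map with such an eigenvalue is unstable.

Suppose that $1/\w$ is not an eigenvalue of $J(y^*)$; this excludes at most $m-1$
positive values. Then $G$ is a local diffeomorphism at $y^*$.
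By the center-stable manifold theorem \cite[Theorem III.7]{S}, there is a
neighborhood $U$ of $y^*$ such that the points whose forward orbits stay in $U$
lie in a $C^1$ submanifold $M$ of dimension less than $m$.
The Jacobian determinant of $G$ is real analytic and not identically zero,
so preimages of null sets under $G$ are null sets.
Since $y^*$ is the only fixed point, every point with a convergent orbit belongs
to the null set $\bigcup_{k\ge0}G^{-k}(M)$.
\end{proof}

\begin{cor}
\label{cor:char}
Let $\Pi$ be a bounded polygon, and let $0<\w\le1$.
The following are equivalent.
\begin{enumerate}
\item The polygon $\Pi$ is convex.
\item For every choice of the corner $w_\infty$, the fixed point $y^*$
of Davis's iteration is stable and attracts every orbit.
\item For every choice of the corner $w_\infty$, the fixed point $y^*$
of Davis's iteration is stable.
\end{enumerate}
\end{cor}

\begin{proof}
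Theorems \ref{th:global} and \ref{th:rate} show that (1) implies (2),
and (2) contains (3). A non-convex polygon has an interior angle greater than
$\pi$, so (3) implies (1) by Theorem \ref{th:unstable}.
\end{proof}

\begin{example}
We consider quadrilaterals, for which $m=1$, with $d_1+d_2=1$.

\smallskip\noindent
(1) For a rectangle, all exponents equal $1/2$. We have $L_1=2K$ and $L_2=2K'$,
where $K$ and $K'$ are the complete elliptic integrals of modulus $\sqrt{d_1}$.
Proposition \ref{prop:det} gives
$$1-\rho=J=\frac{\pi}{4KK'}.$$
For the square, $\rho=0.7715\ldots$. If the aspect ratio $a=K'/K$
tends to infinity, then $d_1\sim16e^{-\pi a}$, while
$1-\rho\sim1/(\pi a)\sim1/\chi$.

\smallskip\noindent
(2) For a non-convex quadrilateral with its reflex vertex as $w_\infty$,
we have $J(y)<0$ for all $y\in\R$. Thus $G'(y)>1$ everywhere, and
every orbit except the fixed point tends to $+\infty$ or to $-\infty$.
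\end{example}

\begin{thebibliography}{99}

\bibitem[Ah]{Ah}
Ahlfors L.V.,
\textsl{Lectures on Quasiconformal Mappings}, second edition,
University Lecture Series, 38, American Mathematical Society, Providence, 2006.

\bibitem[An]{An}
Anderson G.W.,
A short proof of Selberg's generalized beta formula,
\textsl{Forum Math.}, \textbf{3} (1991), 415--417.

\bibitem[BT]{BT}
Banjai L. and Trefethen L.N.,
A multipole method for Schwarz--Christoffel mapping of polygons with
thousands of sides,
\textsl{SIAM J. Sci. Comput.}, \textbf{25} (2003), 1042--1065.

\bibitem[B]{B}
Bishop C.J.,
Conformal mapping in linear time,
\textsl{Discrete Comput. Geom.}, \textbf{44} (2010), 330--428.

\bibitem[Da]{Da}
Davis R.T.,
Numerical methods for coordinate generation based on Schwarz--Christoffel
transformations,
\textsl{4th AIAA Computational Fluid Dynamics Conference}, Williamsburg, 1979,
AIAA Paper 79-1463.

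\bibitem[Di]{Di}
Dixon A.L.,
Generalization of Legendre's formula $KE'-(K-E)K'=\frac12\pi$,
\textsl{Proc. London Math. Soc. (2)}, \textbf{3} (1905), 206--224.

\bibitem[DT]{DT}
Driscoll T.A. and Trefethen L.N.,
\textsl{Schwarz--Christoffel Mapping},
Cambridge University Press, Cambridge, 2002.

\bibitem[DV]{DV}
Driscoll T.A. and Vavasis S.A.,
Numerical conformal mapping using cross-ratios and Delaunay triangulation,
\textsl{SIAM J. Sci. Comput.}, \textbf{19} (1998), 1783--1803.

\bibitem[GN]{GN}
Gale D. and Nikaido H.,
The Jacobian matrix and global univalence of mappings,
\textsl{Math. Ann.}, \textbf{159} (1965), 81--93.

\bibitem[He]{He}
Hempel J.A.,
The Poincar\'e metric on the twice punctured plane and the theorems of
Landau and Schottky,
\textsl{J. London Math. Soc. (2)}, \textbf{20} (1979), 435--445.

\bibitem[Ho]{Ho}
Howell L.H.,
\textsl{Computation of Conformal Maps by Modified Schwarz--Christoffel
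Transformations},
Ph.D. thesis, Massachusetts Institute of Technology, 1990.

\bibitem[OR]{OR}
Ortega J.M. and Rheinboldt W.C.,
\textsl{Iterative Solution of Nonlinear Equations in Several Variables},
Academic Press, New York, 1970.

\bibitem[S]{S}
Shub M.,
\textsl{Global Stability of Dynamical Systems},
Springer Verlag, New York, 1987.

\bibitem[T]{T}
Trefethen L.N.,
Numerical computation of the Schwarz--Christoffel transformation,
\textsl{SIAM J. Sci. Statist. Comput.}, \textbf{1} (1980), 82--102.

\bibitem[V]{V}
Varchenko A.N.,
The Euler beta-function, the Vandermonde determinant, the Legendre equation,
and critical values of linear functions on a configuration of hyperplanes I,
\textsl{Izv. Akad. Nauk SSSR Ser. Mat.}, \textbf{53} (1989), 1206--1235.

\end{thebibliography}
\end{document}
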